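\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\prob}{\mathbf P}
\newcommand{\esp}{\mathbf E}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\bsigma}{\boldsymbol\sigma}
\newcommand{\Xd}{X^{\#}}

\title{A short proof of the minimax rate\\ in permutation estimation for feature matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matching two noisy copies of $n$ features in $\RR^d$ amounts to estimating a permutation. Collier and Dalalyan
showed that the minimax rate of separation in this problem is $\max\{(\log n)^{1/2},(d\log n)^{1/4}\}$, for
homoscedastic and for heteroscedastic Gaussian noise. We give a short, self-contained proof of their upper and
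lower bounds, under the same assumptions and with constants at least as good. For the lower bound, a single prior
covers all dimensions. It splits the problem into independent pairs and leaves only a one-dimensional Gaussian
integral to be bounded. No Fano-type inequality and no conditioning of the prior are needed. The upper bound
follows from a single exponential moment.
\end{abstract}

\section{Introduction}

\subsection{The Problem of Feature Matching}

This paper concerns the following question. Each of $n$ unknown vectors of $\RR^d$ is measured twice with Gaussian
noise, and the second list of measurements is shuffled. How far apart must the vectors be for the shuffle to be
recoverable? \citet{CD16} proved that the critical distance, in units of the noise level, is of the order of
\begin{equation}\label{rate}
\max\big\{(\log n)^{1/2},\,(d\log n)^{1/4}\big\}.
\end{equation}
Their result has four parts, Theorems 1--4 of their paper: an upper and a lower bound for equal noise levels, and
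an upper and a lower bound for unequal ones. We prove all four and keep their numbering.

\subsection{Earlier Work}

Most of the work in \citet{CD16} goes into the lower bound, which takes two separate arguments. In low dimension,
the features are arranged in distant pairs. They are shifted differently under each hypothesis to compensate for
unequal variances, and the resulting variance ratios are averaged. In high dimension, all the features are random
sign vectors. One must then bound the Kullback--Leibler divergence between two Gaussian mixtures and discard, by
Hoeffding's inequality, the draws that are not separated. Both arguments end with a Fano-type theorem
\citep[Theorem 2.5]{Tsy09}. The upper bound controls the linear and the quadratic noise terms separately, the
latter by the inequalities of \citet{LM00}.

We know of no other proof of the full result. \citet{GMD22} prove a lower bound in a model with outliers, for
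dimension at least logarithmic and for suitably chosen noise levels. The later extensions of \citet{MGHD23} and
\citet{GKM26} quote the existing minimax lower bounds. Recovery thresholds are also known for i.i.d.\ Gaussian
features \citep{DCK19,KNW22,WWXY22}. Those results concern an average over features with no prescribed separation,
and a common noise level.

\subsection{Main Contributions}

The main simplification is in the lower bound, and it comes from two choices.

First, we place the features in distant pairs and randomize only the \emph{direction} of the difference within each
pair. Every draw from this prior is separated, whatever the dimension. We also swap the pairs independently, so the
best probability of success is a product over the pairs. It is then enough to show that each pair is misjudged with
probability at least of order $1/n$.

Second, we do not compute the divergence between the laws of a swapped and an unswapped pair. We compare one of them
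with a product Gaussian law that is invariant under the swap. In each coordinate, this divergence is the sum of a
variance term and a signal term. The signal term is at most $\min(a^2,a^4)$, where $a$ is the signal-to-noise ratio
per coordinate, and the two sides of this minimum give the two regimes in (\ref{rate}).

For the upper bound the gain is more modest. We keep the reduction of \citet{CD16} to pairwise comparisons of
distances, and replace the rest of their argument by one Chernoff bound.

The individual tools are known. Distant pairs appear in the low-dimensional argument of \citet{CD16}. Random signs
and the quartic bound on $\log\cosh$ appear in their high-dimensional argument, and sign priors are classical in
minimax testing \citep{IS03}. Independent binary choices go back to \citet{Ass83}; \citet{SO24} use swaps of disjoint
pairs to bound the Hamming risk in a related matching model. Lemma~\ref{lem:swap} below follows the usual proof of the
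inequality of \citet{BH79}, through Le Cam's inequality \citep[Lemmas 2.3 and 2.6]{Tsy09}. Its use of a third measure
is the easy half of the variational formula for the R\'enyi divergence \citep{Sha10,EH14}. Error exponents of the
form used below are familiar from clustering \citep{GV19}. Our contribution is to combine these tools so that one
short computation gives the whole lower bound.

\subsection{Plan of the Paper}

Sections~\ref{sec:model} and~\ref{sec:estimators} recall the model and the estimators. The four theorems are stated
in Section~\ref{sec:performance}, and a consequence for small tolerance levels in Section~\ref{sec:extension}.
Section~\ref{sec:conclusion} concludes. Section~\ref{sec:theorems} proves the theorems from two elementary lemmas,
which are proved in Section~\ref{sec:lemmas}. The proofs rely on none of the cited results.

\section{Notation and Problem Formulation}\label{sec:model}

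Let $n\ge2$ and $d\ge1$, and let $\Sn$ be the set of permutations of $\{1,\ldots,n\}$. We observe
\begin{equation}\label{model}
X_i=\theta_i+\sigma_i\xi_i,\qquad
\Xd_i=\theta_{\pi^*(i)}+\sigma_{\pi^*(i)}\xi^{\#}_i,\qquad i=1,\ldots,n.
\end{equation}
Here $\btheta=(\theta_1,\ldots,\theta_n)$ are vectors of $\RR^d$, $\bsigma=(\sigma_1,\ldots,\sigma_n)$ are positive
noise levels, $\pi^*\in\Sn$ is to be estimated, and the $2n$ vectors $\xi_i,\xi_i^{\#}$ are independent with law
$\mathcal N(0,I_d)$. The law of the data is written $\prob_{\btheta,\bsigma,\pi^*}$.

For fixed $\bsigma$ and $\kappa>0$, the class of $\kappa$-separated features is
\[
\bar\Theta_\kappa=\big\{\btheta:\ \|\theta_i-\theta_j\|\ge\kappa\,\sigma_{i,j}\text{ for all }i\ne j\big\},
\qquad \sigma_{i,j}=(\sigma_i^2+\sigma_j^2)^{1/2}.
\]
The worst-case risk of an estimator $\hat\pi$ and the minimax risk are
\[
R(\hat\pi,\kappa)=\max_{\pi^*\in\Sn}\,\sup_{\btheta\in\bar\Theta_\kappa}
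\prob_{\btheta,\bsigma,\pi^*}(\hat\pi\ne\pi^*),\qquad R(\kappa)=\inf_{\hat\pi}R(\hat\pi,\kappa),
\]
where the infimum includes estimators that know $\bsigma$. Both are nonincreasing in $\kappa$. At tolerance level
$\alpha\in(0,1)$, the \emph{perceivable separation distance} of $\hat\pi$ and the \emph{minimax separation distance}
are
\[
\bar\kappa_\alpha(\hat\pi)=\inf\{\kappa>0:\ R(\hat\pi,\kappa)\le\alpha\},\qquad
\bar\kappa_\alpha=\inf_{\hat\pi}\bar\kappa_\alpha(\hat\pi).
\]
All our bounds are expressed through two increasing functions, each the inverse of the other:
\[
\psi(\kappa)=\min\{\kappa^2,\ \kappa^4/d\},\qquad r(t)=\max\{t^{1/2},\ (dt)^{1/4}\}.
\]
Thus the rate (\ref{rate}) is $r(\log n)$. Note that
\begin{equation}\label{scaling}
\psi\big(b\,r(t)\big)\le b^2t\qquad\text{for }0<b\le1.
\end{equation}

\section{Estimation Procedures}\label{sec:estimators}

We study the four estimators of \citet{CD16}. The greedy estimator $\pi^{\rm gr}$ goes through $i=1,\ldots,n$ and
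takes for $\pi^{\rm gr}(i)$ the unused index $j$ that minimizes $\|X_j-\Xd_i\|$. The least sum of squares (LSS),
least sum of normalized squares (LSNS) and least sum of logarithms (LSL) estimators minimize over $\pi\in\Sn$,
respectively,
\[
\sum_{i=1}^n\|X_{\pi(i)}-\Xd_i\|^2,\qquad
\sum_{i=1}^n\frac{\|X_{\pi(i)}-\Xd_i\|^2}{\sigma_{\pi(i)}^2+(\sigma^{\#}_i)^2},\qquad
\sum_{i=1}^n\log\|X_{\pi(i)}-\Xd_i\|^2,
\]
where $\sigma_i^{\#}=\sigma_{\pi^*(i)}$ is the noise level of $\Xd_i$. Only LSNS needs to be given the noise levels.

\section{Performance of the Estimators}\label{sec:performance}

\subsection{Homoscedastic Setup}

When the noise levels are equal, all four estimators attain the rate (\ref{rate}).

\begin{theorem}\label{th:upper1}
Let $\sigma_1=\cdots=\sigma_n$, and let $\hat\pi$ be the greedy, LSS, LSNS or LSL estimator. For every $\kappa>0$,
\begin{equation}\label{upper}
R(\hat\pi,\kappa)\le n^2e^{-\psi(\kappa)/32}.
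\end{equation}
Consequently, for every $\alpha\in(0,1)$,
\begin{equation}\label{upperdist}
\bar\kappa_\alpha(\hat\pi)\le r\Big(32\log\frac{n^2}{\alpha}\Big)
\le4\max\Big\{\Big(2\log\frac{8n^2}{\alpha}\Big)^{1/2},\Big(d\log\frac{4n^2}{\alpha}\Big)^{1/4}\Big\}.
\end{equation}
\end{theorem}

The last expression is the bound of \citet{CD16}. No estimator has a better rate.

\begin{theorem}\label{th:lower1}
Let $\sigma_1=\cdots=\sigma_n=\sigma$ and $n\ge6$. If
$\kappa\le\frac14\max\{(\log n)^{1/2},(d\log n)^{1/4}\}$, then $R(\kappa)>0.17$.
\end{theorem}

The original statement asserts a risk above $C$ for features at mutual distance at least
$2^{-5/2}\sigma\max\{(\log n)^{1/2},(cd\log n)^{1/4}\}$, for some constants $c,C>0$. Since
$\sigma_{i,j}=\sqrt2\,\sigma$, this corresponds to the factor $1/8$ in place of our $1/4$. It therefore follows
with $c=1$ and $C=0.17$.

\subsection{Heteroscedastic Setup}

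For LSNS and LSL, the upper bound needs no assumption on the noise levels.

\begin{theorem}\label{th:upper2}
For arbitrary $\bsigma$, the LSNS and LSL estimators satisfy (\ref{upper}) and (\ref{upperdist}).
\end{theorem}

A lower bound has to depend on $\bsigma$, since very different noise levels can by themselves reveal the matching.
We measure their spread by
\[
\delta=\frac{\max_i\sigma_i^2}{\min_i\sigma_i^2}-1.
\]

\begin{theorem}\label{th:lower2}
For all $n\ge2$, $d\ge1$, $\bsigma$ and $\kappa>0$,
\begin{equation}\label{lower}
R(\kappa)\ge1-\exp\Big\{-\frac n{12}\,e^{-8\psi(\kappa)-d\delta^2/2}\Big\}.
\end{equation}
In particular, if $n\ge6$, $\delta\le\frac14\sqrt{(\log n)/d}$ and
$\kappa\le\frac14\max\{(\log n)^{1/2},(d\log n)^{1/4}\}$, then
\begin{equation}\label{lowerconst}
R(\kappa)\ge1-\exp\big(-n^{15/32}/12\big)>0.17.
\end{equation}
\end{theorem}

The conditions on $n$ and $\delta$ are those of \citet{CD16}, who obtain the risk $0.17$ in the smaller range
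$\kappa<\frac18\max\{(\log n)^{1/2},(\frac1{20}d\log n)^{1/4}\}$. Inequality (\ref{lowerconst}) also shows that the
minimax risk tends to one as $n$ grows.

\section{Extension to Small Tolerance Levels}\label{sec:extension}

Since (\ref{upper}) and (\ref{lower}) hold for every $\kappa$, they also determine how the minimax separation
distance depends on $\alpha$.

\begin{corollary}\label{cor}
Let $n\ge6$, $0<\alpha\le1/5$ and $L=\log(n/\alpha)$. If $\delta\le\frac14\sqrt{L/d}$, then
\[
\tfrac18\,r(L)\le\bar\kappa_\alpha\le\bar\kappa_\alpha(\pi^{\rm LSL})\le8\,r(L).
\]
\end{corollary}

\section{Conclusion and Future Work}\label{sec:conclusion}

The rate (\ref{rate}) is determined by a problem with two features. In the worst case, two $\kappa$-separated
features with similar noise levels are confused with a probability whose exponent is of order $\psi(\kappa)$. There
are fewer than $n^2$ pairs, and $\lfloor n/2\rfloor$ of them can be made independent, so the threshold lies where
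$\psi(\kappa)$ is of order $\log n$.

The constants in (\ref{upper}) and (\ref{lower}) do not match, and we have not tried to find the sharp ones. We have
also left aside the complementary results of \citet{CD16} on the Hamming loss, on other matching criteria and on the
failure of the greedy estimator under unequal noise.

\section{Proofs of the Theorems}\label{sec:theorems}

We treat the heteroscedastic statements first and obtain the homoscedastic ones along the way.

\begin{proof}[Proof of Theorems~\ref{th:upper2} and~\ref{th:upper1}]
Let $\btheta\in\bar\Theta_\kappa$. After renumbering the $X_j$, we may assume that $\pi^*$ is the identity. Put
$V_{ij}=(X_j-\Xd_i)/\sigma_{i,j}$, which is almost surely nonzero, and consider the event
\[
\mathcal A=\big\{\|V_{ii}\|<\|V_{ij}\|\text{ for all }i\ne j\big\}.
\]
On $\mathcal A$, the identity is the only minimizer of the LSNS criterion $\sum_i\|V_{i\pi(i)}\|^2$. The LSL
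criterion equals
\[
\sum_i\log\|V_{i\pi(i)}\|^2+\log\prod_i(\sigma_i^2+\sigma_{\pi(i)}^2).
\]
On $\mathcal A$, the identity is the only minimizer of the first term. It also minimizes the second, because
$\prod_i(\sigma_i^2+\sigma_{\pi(i)}^2)\ge\prod_i2\sigma_i\sigma_{\pi(i)}=\prod_i2\sigma_i^2$. If the noise levels
are equal, LSS coincides with LSNS, and on $\mathcal A$ the nearest neighbor of each $\Xd_i$ is $X_i$, so the greedy
estimator is correct too. It remains to bound the probability that $\mathcal A$ fails.

\begin{lemma}\label{lem:chernoff}
Let $U\sim\mathcal N(0,I_d)$ and $V\sim\mathcal N(v,I_d)$ have any joint distribution. If $\|v\|\ge\kappa>0$, then
$\prob(\|U\|\ge\|V\|)\le e^{-\psi(\kappa)/32}$.
\end{lemma}

The lemma applies to $U=V_{ii}$ and $V=V_{ij}$, and a union bound over $i\ne j$ gives (\ref{upper}). Solving
$n^2e^{-\psi(\kappa)/32}=\alpha$ gives the first inequality in (\ref{upperdist}). The second follows from
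$32^{1/2}=4\sqrt2$ and $32^{1/4}\le4$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:lower2} and~\ref{th:lower1}]
Theorem~\ref{th:lower1} is the case $\delta=0$ of Theorem~\ref{th:lower2}. To prove the latter, we use the following
bound on the probability of correctly detecting a swap.

\begin{lemma}\label{lem:swap}
Let $p$ and $q$ be positive probability densities on $\RR^N$ with $K=\int q\log(q/p)<\infty$. If $T$ is a
permutation of the coordinates such that $q\circ T=q$, then
\[
\frac12\int\max(p,\,p\circ T)\le1-\frac14e^{-2K}.
\]
\end{lemma}

\noindent\textbf{Step 1: the prior.}
Let $m=\lfloor n/2\rfloor$ and $a=\kappa\sqrt{2/d}$. Number the features so that $\sigma_{2k-1}\ge\sigma_{2k}$ for
$k\le m$. Fix points $c_1,\ldots,c_{m+1}\in\RR^d$ at mutual distances at least $3\sqrt2\,\kappa\max_i\sigma_i$. Draw
$\omega_1,\ldots,\omega_m$ independently and uniformly from $\{\pm1\}^d$, and set
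\[
\theta_{2k-1}=c_k+a\,\sigma_{2k-1}\,\omega_k,\qquad\theta_{2k}=c_k,\qquad k=1,\ldots,m,
\]
with $\theta_n=c_{m+1}$ if $n$ is odd. The distance within the $k$th pair is
$\sqrt2\,\kappa\,\sigma_{2k-1}\ge\kappa\,\sigma_{2k-1,2k}$. All other distances are at least
$\sqrt2\,\kappa\max_i\sigma_i$, by the triangle inequality. So $\btheta\in\bar\Theta_\kappa$ for every draw.

Independently, draw $\varepsilon$ uniformly from $\{0,1\}^m$. Let $\pi^*=\pi_\varepsilon$ be the product of the
transpositions $(2k-1\ \ 2k)$ for which $\varepsilon_k=1$.

\medskip\noindent\textbf{Step 2: reduction to one pair.}
Given $\varepsilon$, the blocks $Z_k=(X_{2k-1},\Xd_{2k-1},\Xd_{2k},X_{2k})$ are independent. The density of $Z_k$ is
$p_{k,\varepsilon_k}$, where $p_{k,1}=p_{k,0}\circ T$ and $T$ exchanges the two middle vectors. For any estimator,
the events $\{\hat\pi=\pi_\varepsilon\}$ are disjoint, so its probability of success under the prior is
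\begin{equation}\label{product}
2^{-m}\sum_\varepsilon\int_{\{\hat\pi=\pi_\varepsilon\}}\prod_{k=1}^mp_{k,\varepsilon_k}(z_k)\,dz
\le\prod_{k=1}^mS_k,\qquad S_k=\frac12\int\max(p_{k,0},p_{k,1}).
\end{equation}
If $n$ is odd, the integrand also contains the density of $(X_n,\Xd_n)$, which does not depend on $\varepsilon$ and
integrates to one in the bound. Hence $R(\kappa)\ge1-\prod_kS_k$.

\medskip\noindent\textbf{Step 3: one pair.}
Fix $k$ and let $\gamma=\sigma_{2k-1}^2/\sigma_{2k}^2\in[1,1+\delta]$. Subtract $c_k$ from the four vectors in $Z_k$
and divide them by $\sigma_{2k-1}$. This commutes with $T$ and does not change $S_k$. Let $\varphi$ and $g$ be the
densities of $\mathcal N(0,1)$ and $\mathcal N(0,1/\gamma)$. When $\varepsilon_k=0$, the $d$ coordinates of the
rescaled block are independent quadruples $(x,y,z,w)$, in which $x$ and $y$ share a random mean $\pm a$. Their
density is
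\[
f(x,y,z,w)=e^{-a^2}\cosh\big(a(x+y)\big)\,\varphi(x)\varphi(y)\,g(z)g(w).
\]
We compare it with $h(x,y,z,w)=\varphi(x)\varphi(y)\varphi(z)g(w)$, which is symmetric in $y$ and $z$. Under $h$,
the variable $u=a(x+y)$ has law $\mathcal N(0,2a^2)$, and
\[
\int h\log\frac hf=\big(a^2-\esp\log\cosh u\big)+\frac12(\gamma-1-\log\gamma).
\]
The second term is at most $\delta^2/4$, since $\log(1+t)\ge t-t^2/2$ for $t\ge0$. For the first term, we have
\[
\log\cosh u\ge\max\{0,\ u^2/2-u^4/12\},
\]
where the quartic bound comes from integrating $(\log\cosh)''(u)=1-\tanh^2u\ge1-u^2$ twice. As $\esp u^2=2a^2$ and
$\esp u^4=12a^4$, the first term is at most $\min(a^2,a^4)\le4\psi(\kappa)/d$. Lemma~\ref{lem:swap} therefore applies
to $p=f^{\otimes d}$ and $q=h^{\otimes d}$ with $K\le4\psi(\kappa)+d\delta^2/4$, and gives
\[
S_k\le1-\tfrac14e^{-8\psi(\kappa)-d\delta^2/2}.
\]
Inserting this in (\ref{product}), and using $1-t\le e^{-t}$ and $m\ge n/3$, proves (\ref{lower}).

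Under the additional assumptions of the theorem, (\ref{scaling}) gives
$8\psi(\kappa)+d\delta^2/2\le(\frac12+\frac1{32})\log n$. This yields (\ref{lowerconst}), since
$6^{15/32}/12>0.19$ and $1-e^{-0.19}>0.17$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bound follows from Theorem~\ref{th:upper2}, because $32\log(n^2/\alpha)\le64L$ and $r(64L)\le8r(L)$.
For $\kappa=r(L)/8$, (\ref{scaling}) gives $8\psi(\kappa)+d\delta^2/2\le L/8+L/32\le L/6$. Since $n/\alpha\ge30$,
\[
\frac n{12}e^{-L/6}=\frac\alpha{12}\Big(\frac n\alpha\Big)^{5/6}>\frac{5\alpha}4\ge\frac\alpha{1-\alpha}
\ge-\log(1-\alpha).
\]
By (\ref{lower}), $R(\kappa)>\alpha$, and so $\bar\kappa_\alpha\ge\kappa$.
\end{proof}

\section{Proofs of the Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:chernoff}]
For $0<s<1$, Gaussian integration gives
\[
\esp\,e^{s\|U\|^2/2}=(1-s)^{-d/2},\qquad
\esp\,e^{-s\|V\|^2/2}=(1+s)^{-d/2}\exp\Big\{-\frac{s\|v\|^2}{2(1+s)}\Big\}.
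\]
By the Markov and Cauchy--Schwarz inequalities, and then $-\log(1-s^2)\le s^2/(1-s^2)$,
\begin{align*}
\prob(\|U\|\ge\|V\|)\le\esp\,e^{s(\|U\|^2-\|V\|^2)/4}
&\le(1-s^2)^{-d/4}\exp\Big\{-\frac{s\kappa^2}{4(1+s)}\Big\}\\
&\le\exp\Big\{\frac s{4(1+s)}\Big(\frac{ds}{1-s}-\kappa^2\Big)\Big\}.
\end{align*}
For $s=\kappa^2/(2d+\kappa^2)$, the exponent equals $-\kappa^4/(16(d+\kappa^2))$, which is at most
$-\psi(\kappa)/32$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Let $p'=p\circ T$ and $S=\frac12\int\max(p,p')$. Since $q\circ T=q$, a change of variables gives
$\int q\log(q/p')=K$. By Jensen's inequality,
\[
\int\sqrt{pp'}\ge\exp\Big\{\int q\log\frac{\sqrt{pp'}}q\Big\}=e^{-K}.
\]
By the Cauchy--Schwarz inequality,
\[
e^{-2K}\le\Big(\int\sqrt{pp'}\Big)^2\le\int\max(p,p')\int\min(p,p')=2S(2-2S)\le4(1-S).\qedhere
\]
\end{proof}

\end{document}
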